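\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\title{Quenched local limit theorem in total variation\\ for random walks in degenerate ergodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quenched local limit theorem in total variation for random walks in ergodic, possibly time-dependent, environments. Apart from irreducibility, we assume only an invariant density and a non-degenerate corrector which is sublinear on average. This covers random conductances under first moment conditions, doubly stochastic environments under the $H_{-1}$ condition, and degenerate balanced environments. The proof applies a parabolic maximum principle in harmonic coordinates.
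\end{abstract}

\section{Introduction}

The central limit theorem for a random walk in an ergodic environment is usually derived from two objects: an invariant density for the environment seen from the walker, and a corrector which turns the walk into a martingale. Local limit theorems (LLT) have required much more, typically a Harnack inequality or independence. We address the question whether an LLT holds without such additional input. In the supremum norm the answer is known to be negative \cite{ADS}. We show that in total variation it is positive.

The method comes from Deuschel, Guo and Ram\'irez \cite{DGR}. They proved a parabolic maximum principle on general meshes, which bounds the time that a balanced walk spends in a sparse space-time set, and used it to construct an invariant density. We apply a bound of this kind on the irregular mesh formed by the harmonic coordinates, where the walk is always balanced. Together with the $L^p$ theory of the heat equation, it controls all scales between the lattice scale and the diffusive scale at once.

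\subsection{Walks in discrete time}

Let $(\theta_\zeta)_{\zeta\in\Z^{1+d}}$ be an ergodic group of measure preserving transformations of a standard probability space $(\Omega,\P)$. A point $\zeta=(k,x)\in\Z\times\Z^d$ is called a \emph{site}, and $k$ is its time. Let $p(\om,\cdot)$ be a probability on $\Z^d$, measurable in $\om$. Under the \emph{quenched law} $P_\om$, the walk is the Markov chain with $X_0=0$ and
\[
P_\om(X_{k+1}=x+z\mid X_k=x)=p(\theta_{k,x}\om,z).
\]
The environment is \emph{static} if $\theta_{1,0}$ is the identity. The \emph{environmental process} is $\bar\om_k:=\theta_{k,X_k}\om$. For integers $R\ge1$ put $Q_R:=\{0,\dots,R^2-1\}\times\{-R,\dots,R\}^d$. We make three assumptions.

\begin{itemize}
\item[(H1)] {\bf (invariant density)} There is $\rho>0$ with $\E\rho=1$ such that $\Q:=\rho\,\P$ is invariant for the environmental process.

\item[(H2)] {\bf (irreducibility)} Join $(k,x)$ and $(k+1,x+z)$ by an undirected edge when $p(\theta_{k,x}\om,z)>0$. The resulting graph on $\Z^{1+d}$ is $\P$-a.s.\ connected.

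\item[(H3)] {\bf (corrector)} There is a measurable $\chi:\Omega\times\Z^{1+d}\to\R^d$ with the cocycle property $\chi(\om,\zeta+\zeta')=\chi(\om,\zeta)+\chi(\theta_\zeta\om,\zeta')$ such that the following hold. The \emph{harmonic coordinates} $\Phi(\om,k,x):=x+\chi(\om,k,x)$ satisfy $\sum_zp(\om,z)\Phi(\om,1,z)=0$ a.s. The matrix
\[
A:=\E_\Q\sum_z p(\om,z)\,\Phi(\om,1,z)\Phi(\om,1,z)^T
\]
is finite and positive definite. Finally, $\P$-a.s., for every $\eps>0$,
\begin{equation}\label{sub}
\lim_{R\to\infty}|Q_R|^{-1}\,\#\{\zeta\in Q_R:|\chi(\om,\zeta)|>\eps R\}=0 .
\end{equation}
\end{itemize}

Let $g_t$ be the centered Gaussian density with covariance $tA$, and set
\[
\Delta_n(\om):=\sum_{x\in\Z^d}\big|P_\om(X_n=x)-\rho(\theta_{n,x}\om)\,g_n(x)\big| .
\]

\begin{theorem}\label{main}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] $\E\Delta_n\to0$, and $\frac1n\sum_{k=1}^n\Delta_k\to0$ $\P$-a.s.
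\item[(ii)] If the environment is static, or if $\chi=0$ and the jumps are uniformly bounded, then $\Delta_n\to0$ $\P$-a.s.
\end{itemize}
\end{theorem}

An LLT of this form, with the invariant density as prefactor, was proved by Berger, Cohen and Rosenthal \cite{BCR} for ballistic walks in i.i.d.\ environments with $d\ge4$. For diffusive walks, LLTs in the supremum norm have been obtained from Harnack inequalities or H\"older estimates. See \cite{BH} for percolation, \cite{ADS,BS,ACS} for conductances with sufficiently high moments, \cite{DG} for uniformly elliptic balanced environments, and the survey \cite{An}. Theorem~\ref{main} needs no reversibility, mixing or quantitative ellipticity.

\begin{rmk}
Condition \eqref{sub} is the sublinearity on average familiar from \cite{BB}, which in applications follows from the ergodic theorem. We assume neither pointwise sublinearity of $\chi$ nor a quenched central limit theorem for $X$.
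\end{rmk}

\begin{rmk}
For general time-dependent environments, part (i) cannot be improved to almost sure convergence along all times. An example is given in Section~\ref{example}.
\end{rmk}

\subsection{Walks in continuous time}

Now let $(\tau_x)_{x\in\Z^d}$ be an ergodic measure preserving action on $(\Omega,\P)$. Let $c(\om,z)\ge0$ for $z\in\Z^d\setminus\{0\}$, and let $\pi(\om)>0$ with $\E\pi=1$. The walk $(X_t)_{t\ge0}$ jumps from $x$ to $x+z$ at rate $c(\tau_x\om,z)/\pi(\tau_x\om)$. Its transition probabilities are denoted by $p^\om_t(x,y)$. Put
\[
c^*(\om,z):=c(\tau_z\om,-z),\qquad s:=\tfrac12(c+c^*),\qquad \nabla_zf:=f\circ\tau_z-f,\qquad \mathcal E(f):=\tfrac12\,\E\sum_zs(z)|\nabla_zf|^2 .
\]
The environment is \emph{doubly stochastic} if $\sum_zc(z)=\sum_zc^*(z)$ a.s. It satisfies the \emph{$H_{-1}$ condition} if there is $C<\infty$ such that, for all bounded measurable $f$,
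\begin{equation}\label{H-1}
\Big|\E\Big[f\sum_zc(z)z\Big]\Big|\le C\,\mathcal E(f)^{1/2}.
\end{equation}

\begin{theorem}\label{cont}
Consider a doubly stochastic environment which satisfies \eqref{H-1} and
\begin{equation}\label{mom}
\E\sum_zs(z)|z|^2<\infty,\qquad \E[1/s(e_i)]<\infty\quad(1\le i\le d).
\end{equation}
Then the walk does not explode, and there is a deterministic positive definite matrix $A$ such that
\begin{equation}\label{llt}
\lim_{t\to\infty}\sum_{x\in\Z^d}\big|p_t^\om(0,x)-\pi(\tau_x\om)g_t(x)\big|=0\qquad\P\text{-a.s.}
\end{equation}
\end{theorem}

For bounded rates with $s$ bounded below, Kozma and T\'oth \cite{KT} proved a central limit theorem in $\P$-probability under \eqref{H-1}. T\'oth made it almost sure under a slightly stronger integrability condition \cite{T18}, and later relaxed the ellipticity assumption of \cite{KT} in \cite{T26}. To our knowledge, no LLT was known under the $H_{-1}$ condition, even for bounded elliptic rates.

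\subsection{Applications of the LLTs}

The \emph{random conductance model} is the case $c=c^*$ with nearest-neighbor jumps. The choice $\pi=1$ gives the variable speed walk, and $\pi$ proportional to $\sum_zc(z)$ gives the constant speed walk.

\begin{corollary}\label{rcm}
For stationary ergodic conductances with $\E[c(e_i)+1/c(e_i)]<\infty$ for all $i$, the limit \eqref{llt} holds in every dimension and for every speed measure $\pi$ as above.
\end{corollary}

\begin{rmk}
Suppose that $c\in L^p$ and $1/c\in L^q$, with $d\ge2$. For the constant speed walk, the LLT in the supremum norm holds if $1/p+1/q<2/d$ and can fail if $1/p+1/q>2/d$ \cite{ADS}. For the variable speed walk it holds if $p>1$, $q>d/2$ and $1/p+1/q<2/(d-1)$ \cite{BS}. Corollary~\ref{rcm} reaches $p=q=1$. By the counterexample of \cite{ADS}, total variation cannot be replaced there by the rescaled supremum norm.
\end{rmk}

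When a heat kernel upper bound is available, Theorem~\ref{cont} also gives pointwise asymptotics. The next result includes the whole class of walks treated in \cite{KT}.

\begin{corollary}\label{point}
In the setting of Theorem~\ref{cont}, suppose that $\pi=1$ and that the $s(e_i)$ are bounded below by a positive constant. Then $\P$-a.s.\ $t^{d/2}p^\om_t(0,x)\to g_1(0)$ for every $x$, and
\[
\lim_{t\to\infty}\ \sup_x\ t^{d/2}\,\E\big|p_t^\om(0,x)-g_t(x)\big|=0 .
\]
\end{corollary}

Our last application concerns time-dependent balanced environments in discrete time. For such environments the LLT of \cite{DG} assumes uniform ellipticity.

\begin{corollary}\label{bal}
Let $U\ni0$ be a finite set which generates the group $\Z^d$. Suppose that a.s.\ $p(\om,\cdot)$ has support $U$ and mean zero. Let $\lambda(\om):=p(\om,0)\,\mathrm{vol}\big(\mathrm{conv}\{p(\om,z)z:z\in U\}\big)$. If $\E[1/\lambda]<\infty$, then (H1)--(H3) hold with $\chi=0$, and $\Delta_n\to0$ $\P$-a.s.
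\end{corollary}

\subsection{Plan of the paper}

Section~\ref{tools} collects the ergodic theorems that we need and states the maximum principle. Theorem~\ref{main} is proved in Section~\ref{proof-main}, and the maximum principle in Section~\ref{proof-max}. Section~\ref{proof-cont} deduces Theorem~\ref{cont}, Section~\ref{proof-cor} proves the corollaries, and Section~\ref{example} gives the example.

\section{Two tools}\label{tools}

For a function $F$ of the environment we write $F(\zeta):=F(\theta_\zeta\om)$. We abbreviate $\chi(\om,\zeta)$ and $\Phi(\om,\zeta)$ to $\chi(\zeta)$ and $\Phi(\zeta)$. Nonnegative functions of sites are also regarded as measures, so that $\rho(Q_R)=\sum_{\zeta\in Q_R}\rho(\zeta)$. Put
\[
M_k:=\Phi(k,X_k),\qquad \mu(k,x)=\mu_k(x):=P_\om(X_k=x),\qquad \nu(k,x)=\nu_k(x):=\rho(k,x)g_k(x),
\]
and let $\|\cdot\|$ be the norm of $\ell^1(\Z^d)$. The invariance in (H1) is equivalent to
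\begin{equation}\label{inv}
\sum_x\rho(k,x)\,p(\theta_{k,x}\om,y-x)=\rho(k+1,y)\qquad\P\text{-a.s.}
\end{equation}

\subsection{Ergodic theorems}

The following facts are standard. The ergodicity argument is Kozlov's \cite{Ko}.

\begin{theorem}\label{erg}
Assume (H1)--(H3) and let $F\in L^1(\Q)$. The following hold $\P$-a.s.
\begin{itemize}
\item[(i)] $\frac1n\sum_{k<n}E_\om F(\bar\om_k)\to\E_\Q F$.
\item[(ii)] Under $P_\om$, $M$ is a square integrable martingale and $M_n/\sqrt n$ converges in law to $N(0,A)$. Moreover $\frac1nE_\om[M_nM_n^T]\to A$, and this limit also holds in $L^1(\Q)$.
\item[(iii)] The measures $n^{-1-d/2}\sum_{k,x}\rho(k,x)\delta_{(k/n,x/\sqrt n)}$ converge vaguely to Lebesgue measure, and $\frac1n\sum_{k=1}^n\|\nu_k\|\to1$.
\end{itemize}
\end{theorem}

\begin{proof}
If $B$ is an invariant set of the environmental process, then a.s.\ $1_B(\zeta)$ takes the same value at both ends of each edge in (H2). So $B$ is invariant under all shifts, and the process is ergodic under $\Q$. Part (i), a.s.\ and in $L^1(\Q)$, is now the ergodic theorem for Markov operators \cite{Kre}. Part (ii) follows from (i), Birkhoff's theorem and the martingale central limit theorem.

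The vague convergence follows by inclusion and exclusion from the ergodic theorem for increasing sequences of boxes \cite[Chapter~6]{Kre}. In particular $\rho(Q_R)\le C(\om)R^{d+2}$ for all $R$. For $1\le k\le n$ we have $g_k(x)\le C(\sqrt k+|x|)^{-d}e^{-c|x|^2/n}$. Summing over dyadic shells shows that the sites with $\sqrt k+|x|\le\delta\sqrt n$ or $|x|\ge\sqrt n/\delta$ contribute at most $C(\om)\delta^2n$ to $\sum_{k\le n}\|\nu_k\|$. On the remaining region the rescaled Gaussian is bounded and continuous, so vague convergence applies.
\end{proof}

\subsection{A parabolic maximum principle for martingales with arbitrary jumps}

We state the maximum principle in its probabilistic form, as a bound on occupation times. A \emph{cell} is a cube $z+[-\frac12,\frac12]^d$ with $z\in\Z^d$.

\begin{theorem}\label{max}
Let $(Z_j,\mathcal G_j)_{0\le j\le J}$ be a centered martingale in $\R^d$, and let $R\ge\max(1,E|Z_J|)$. Call a time $j$ \emph{elliptic} if
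\[
E\big[(e\cdot(Z_{j+1}-Z_j))_+\mid\mathcal G_j\big]\ge3\sqrt d\qquad\text{for all unit vectors }e .
\]
Let $D_j$ be a deterministic union of $N_j$ cells, and let $N=\sum_{j<J}N_j$. Then
\[
E\,\#\{j<J:\ j\text{ is elliptic and }Z_j\in D_j\}\le C(d)\,R^{d/(d+1)}N^{1/(d+1)} .
\]
\end{theorem}

\begin{rmk}
This is a version of \cite[Theorem~2.2]{DGR}, which in turn builds on Krylov \cite{Kr76} and Kuo and Trudinger \cite{KuT}. The constant in \cite{DGR} depends on the jump range. In harmonic coordinates there is no fixed jump range, and ellipticity holds only at most times. To handle this, we count supporting hyperplanes where \cite{DGR} measures them.
\end{rmk}

\section{Proof of the discrete time LLT (Theorem~\ref{main})}\label{proof-main}

We compare $\mu$ with $\nu$ on three ranges of scales. Lemma~\ref{macro} treats the diffusive scale, Lemma~\ref{micro} the bounded scales, and Proposition~\ref{meso} everything in between. All parameters below can be taken from countable sets. We therefore fix an $\om$ for which the hypotheses and Theorem~\ref{erg} hold in all the instances used.

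The first lemma uses the overlapping boxes argument behind pointwise inequalities for Sobolev functions, cf.\ \cite{Ha}.

\begin{lemma}\label{macro}
We have $\frac1n\sum_{k\le n}E_\om\big[1\wedge(|X_k-M_k|/\sqrt n)\big]\to0$.
\end{lemma}

\begin{proof}
Let $\eps\le1/6$. Let $G$ be the set of environments for which the fraction in \eqref{sub} is at most $2^{-d-4}$ for all $R\ge R_0$. Then $\Q(G)\to1$ as $R_0\to\infty$, and $\om\in G$ for large $R_0$.

Suppose that also $\theta_\zeta\om\in G$, where $\zeta=(k,x)$ and $k\ge0$. Put $R=\max(R_0,\lceil\sqrt k\rceil,|x|_\infty)$. Since $\zeta+Q_R\subset Q_{2R}$ and $|Q_{2R}|\le2^{d+2}|Q_R|$, some $\zeta'\in\zeta+Q_R$ satisfies both $|\chi(\zeta')|\le2\eps R$ and $|\chi(\zeta')-\chi(\zeta)|\le\eps R$. Thus $|\chi(\zeta)|\le3\eps R$. Using $|x|\le|\Phi(\zeta)|+|\chi(\zeta)|$, we obtain
\[
|\chi(\zeta)|\le6\eps\big(R_0+1+\sqrt k+|\Phi(\zeta)|\big).
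\]
By Theorem~\ref{erg}(i) and (ii), the upper limit in the lemma is at most $\Q(G^c)+6\eps(1+\sqrt{\tr A})$. Let $R_0\to\infty$ and then $\eps\to0$.
\end{proof}

Write $\avg$ for the average over a set of integers. Lemma~\ref{macro} and Chebyshev's inequality give, for $0\le a<b$ and $L>0$,
\begin{equation}\label{tight}
\limsup_{n\to\infty}\ \avg_{an\le k\le bn}P_\om(|X_k|>L\sqrt n)\le \frac{4b\tr A}{L^2}.
\end{equation}

Let $u:=\mu/\rho$, with $u=0$ at negative times. The second lemma is a quenched variant of the entropy method, cf.\ \cite{BDKY}.

\begin{lemma}\label{micro}
For every $\eta\in\Z^{1+d}$ and $\eps\in(0,1)$,
\[
\mu\big\{\zeta=(k,x):\ k\le n,\ u(\zeta+\eta)<(1-\eps)u(\zeta)\big\}=o(n).
\]
\end{lemma}

\begin{proof}
Give the edge from $\zeta=(k,x)$ to $\zeta'=(k+1,y)$ the weight $a(\zeta,\zeta'):=\rho(\zeta)p(\theta_\zeta\om,y-x)$. For $k\ge0$ we have $\sum_\zeta a(\zeta,\zeta')=\rho(\zeta')$ and $\sum_\zeta a(\zeta,\zeta')u(\zeta)=\mu(\zeta')$. When $\mu(\zeta')>0$, put
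\[
h(\zeta'):=\frac1{2\mu(\zeta')}\sum_\zeta a(\zeta,\zeta')\Big(\sqrt{u(\zeta)}-\sqrt{u(\zeta')}\Big)^2
=1-\frac1{\mu(\zeta')}\sum_\zeta a(\zeta,\zeta')\sqrt{u(\zeta)u(\zeta')}\ \in[0,1].
\]
When $\mu(\zeta')=0$, both sums vanish.

Let $\zeta_k:=(k,X_k)$. Given $(\zeta_j)_{j>k}$, the site $\zeta_k$ has law $a(\cdot,\zeta_{k+1})u(\cdot)/\mu(\zeta_{k+1})$. So the conditional mean of $\sqrt{u(\zeta_{k+1})/u(\zeta_k)}$ equals $1-h(\zeta_{k+1})\le e^{-h(\zeta_{k+1})}$. Using this for $k=0,\dots,m-1$ in turn gives
\begin{equation}\label{exp}
E_\om\Big[\sqrt{u(\zeta_m)}\,\exp\sum_{k=1}^mh(\zeta_k)\Big]\le\sqrt{u(0,0)} .
\end{equation}
By \eqref{tight} we can choose $m=m(n)\in[n,2n]$ with $P_\om(|X_m|>m)\to0$. For every $\delta>0$,
\[
P_\om\big(u(\zeta_m)\le e^{-\delta m},\ |X_m|\le m\big)\le e^{-\delta m}\rho(Q_{m+1})\to0 .
\]
With \eqref{exp}, this shows that $P_\om(\sum_{k\le m}h(\zeta_k)>\delta m)\to0$. Since $h\le1$, the mean of this sum is $o(n)$. Hence
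\begin{equation}\label{energy}
\sum a(\zeta,\zeta')\Big(\sqrt{u(\zeta)}-\sqrt{u(\zeta')}\Big)^2=o(n),
\end{equation}
where the sum runs over the edges with both times in $[0,n]$.

Let $G_L$ be the event that $0$ and $\eta$ are joined by a path of at most $L$ edges, which stays within distance $L$ of $0$ and has all its weights at least $\rho(0)/L$. By (H2), $\Q(G_L)\to1$. Suppose that $\zeta$ belongs to the set in the lemma, has time at least $L$, and satisfies $\theta_\zeta\om\in G_L$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\eps^2\mu(\zeta)\le\rho(\zeta)\Big(\sqrt{u(\zeta+\eta)}-\sqrt{u(\zeta)}\Big)^2
\]
is at most $L^2$ times the part of the sum \eqref{energy} within distance $L$ of $\zeta$ (with $n+L$ in place of $n$). These sites therefore have total mass $o(n)$. The other sites in the set have mass at most $L+(\Q(G_L^c)+o(1))n$, by Theorem~\ref{erg}(i). Let $L\to\infty$.
\end{proof}

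The next estimate is the main step. Its test functions may oscillate on a fixed scale, and the bound is uniform over them. Let $\mathcal C_n(\alpha,B)$ be the set of compactly supported $\alpha$-Lipschitz functions $f:\R\times\R^d\to[0,1]$ which vanish for $t\ge2n$ and satisfy $\int f\le Bn^{1+d/2}$.

\begin{prop}\label{meso}
For every $B>0$,
\[
\limsup_{\alpha\to0}\ \limsup_{n\to\infty}\ \sup_{f\in\mathcal C_n(\alpha,B)}\ \frac1n\Big(E_\om\sum_{k\ge0}f(k,M_k)-\int_0^\infty\!\!\int f(t,y)g_t(y)\,dy\,dt\Big)\le0 .
\]
\end{prop}

\begin{proof}
Constants in this proof depend only on $d$, $A$ and $B$. Put $\sigma=\alpha^{-1/4}\ge1$, and mollify $f$ at scale $\sigma^2$ in time and $\sigma$ in space. For large $n$ this changes each of the two terms in the bracket by at most $C\sqrt\alpha\,n$. So we may assume that $f$ is smooth, vanishes for $t\ge3n$, and satisfies $|\partial_t^iD^jf|\le C\sigma^{-2i-j}$ for $2i+j\le4$.

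\medskip\noindent{\it Step 1.} We solve the heat equation with source $f$. For $\lambda\ge0$ put
\[
v_\lambda(t,\cdot):=\int_{\lambda^2}^\infty g_\tau*f(t+\tau,\cdot)\,d\tau,\qquad v:=v_0,\qquad\Theta:=\sup_{\lambda\ge0}|D^2v_\lambda| .
\]
Then $v\ge0$, and $v(0,0)$ is the integral in the proposition. Also $v_\lambda(t,\cdot)=g_{\lambda^2}*v(t+\lambda^2,\cdot)$ and
\begin{equation}\label{heat}
\partial_tv_\lambda+\tfrac12\tr(AD^2v_\lambda)=-g_{\lambda^2}*f(t+\lambda^2,\cdot),
\end{equation}
where $g_0*f=f$. For $j\le4$ we have $|D^j(g_\tau*f)|\le C\max(\sqrt\tau,\sigma)^{-j}$. Integrating in $\tau$ and using \eqref{heat}, we find $|v-v_\lambda|\le\lambda^2$, $|Dv-Dv_\lambda|\le C\lambda$, and
\begin{equation}\label{third}
|D^{j+2}v_\lambda|+|\partial_tD^jv_\lambda|\le C\max(\lambda,\sigma)^{-j}\quad(j=1,2),\qquad|\partial_t^2v|\le C\sigma^{-2}.
\end{equation}
In particular,
\begin{equation}\label{lip}
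|\Theta(t',y')-\Theta(t,y)|\le C\big(|t'-t|/\sigma^2+|y'-y|/\sigma\big).
\end{equation}

Given two points $(t,y)$ and $(t',y')$, take $\lambda^2=|t'-t|+|y'-y|^2$. By \eqref{heat} and \eqref{third}, $|D^2v_\lambda|+|\partial_tv_\lambda|\le C(1+\Theta(t,y))$ on the parabolic cylinder of radius $\lambda$ around $(t,y)$. Expanding $v_\lambda$ and then replacing it by $v$ gives
\begin{equation}\label{taylor}
|v(t',y')-v(t,y)-Dv(t,y)\cdot(y'-y)|\le C_1\big(1+\Theta(t,y)\big)\big(|t'-t|+|y'-y|^2\big).
\end{equation}

Next we bound the set where $\Theta$ is large. For $\lambda^2\le\tau\le2\lambda^2$ we have $|D^2v_\lambda-D^2v_{\sqrt\tau}|\le C$. Averaging over $\tau$,
\[
|D^2v_\lambda(t,\cdot)|\le C+\lambda^{-2}\int_{\lambda^2}^{2\lambda^2}g_\tau*|D^2v|(t+\tau,\cdot)\,d\tau .
\]
Hence $\Theta\le C+C\mathcal M|D^2v|$, where $\mathcal M$ is the maximal operator over parabolic cylinders. We use the maximal theorem and the classical estimate $\|D^2v\|_{L^q(\R^{1+d})}\le C\|f\|_{L^q(\R^{1+d})}$ for $1<q<\infty$ \cite[Chapter~4]{Kr08}, both with $q=2d+2$. For all $K$ larger than a constant, they give
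\begin{equation}\label{level}
\mathrm{vol}\{\Theta>K/2\}\le CK^{-2d-2}\,n^{1+d/2}.
\end{equation}

\medskip\noindent{\it Step 2.} We modify $v$ where $\Theta$ is large. Let $\Gamma:=\{\Theta\le K+1\}$, $K':=C_1(K+2)$, and
\[
w(t,y):=\inf_{(t_0,y_0)\in\Gamma}\Big\{v(t_0,y_0)+Dv(t_0,y_0)\cdot(y-y_0)+K'\big(|t-t_0|+|y-y_0|^2\big)\Big\}.
\]
By \eqref{taylor}, $w\ge v\ge0$, and $w=v$ on $\Gamma$. The function $w$ is $K'$-Lipschitz in $t$, and $w-K'|y|^2$ is concave in $y$. So for $\ell\ge0$ and every centered random vector $\xi$,
\begin{equation}\label{crude}
E\,w(t+\ell,y+\xi)-w(t,y)\le K'(\ell+E|\xi|^2).
\end{equation}
By \eqref{level}, $\Gamma$ contains a point with $|t_0|+|y_0|^2\le CK^{-2}n$. Applying \eqref{taylor} at that point yields
\begin{equation}\label{start}
w(0,0)\le v(0,0)+Cn/K .
\end{equation}

\medskip\noindent{\it Step 3.} We estimate the drift of $w$ along $M$. By Theorem~\ref{erg}(ii), $\inf_{|e|=1}E_\om(e\cdot M_\ell)_+/\sqrt\ell$ converges a.s.\ to a positive constant depending only on $A$. Fix $\kappa>0$ such that $3\sqrt d\,\kappa$ is smaller than this constant. Let $H_\ell$ be the set of environments for which the infimum is at least $3\sqrt d\,\kappa$. For integers $\ell\ge1$ and $b\ge\sqrt\ell$, put
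\[
\beta(\om):=\Big|\tfrac1\ell E_\om[M_\ell M_\ell^T]-A\Big|+\tfrac1\ell E_\om\big[|M_\ell|^2;|M_\ell|>b\big]+1_{\om\notin H_\ell}.
\]
Then $\lim_{\ell\to\infty}\lim_{b\to\infty}\E_\Q\beta=0$. From now on $\sigma/b$ is assumed to exceed a large constant.

Suppose that $\Theta(t,y)\le K$. We claim that for every $\xi\in\R^d$,
\begin{equation}\label{fine}
w(t+\ell,y+\xi)-w(t,y)\le Dv\cdot\xi+\ell\,\partial_tv+\tfrac12\xi^TD^2v\,\xi+CK|\xi|^21_{|\xi|>b}+Cb^3/\sigma,
\end{equation}
with the derivatives taken at $(t,y)$. If $|\xi|\le b$, both points lie in $\Gamma$ by \eqref{lip}, and \eqref{fine} is Taylor's formula with the bounds \eqref{third}. If $|\xi|>b$, take $(t_0,y_0)=(t,y)$ in the definition of $w$, and use $\ell\le|\xi|^2$ and $|\partial_tv|+|D^2v|\le CK$.

Given $X_0,\dots,X_k$, the increment $M_{k+\ell}-M_k$ has the law of $M_\ell$ under $P_{\bar\om_k}$. Let $I_k$ be the indicator of the event $\{\Theta(k,M_k)>K,\ \bar\om_k\in H_\ell\}$. We use \eqref{fine} and \eqref{heat} when $\Theta(k,M_k)\le K$, and \eqref{crude} otherwise. This gives
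\[
E_\om\big[w(k+\ell,M_{k+\ell})-w(k,M_k)\big]\le\ell\,E_\om\big[-f(k,M_k)+CK\beta(\bar\om_k)+CKI_k\big]+Cb^3/\sigma .
\]
Sum over $0\le k<3n$ and divide by $\ell$. Since $w\ge0$,
\begin{equation}\label{summed}
E_\om\sum_kf(k,M_k)\le\max_{k<\ell}E_\om w(k,M_k)+CK\sum_{k<3n}E_\om\big[\beta(\bar\om_k)+I_k\big]+Cnb^3/\sigma .
\end{equation}
By \eqref{crude}, the maximum is at most $w(0,0)+K'(\ell+E_\om|M_\ell|^2)$.

\medskip\noindent{\it Step 4.} We bound $\sum_kE_\om I_k$ by the maximum principle. Fix $0\le i<\ell$ and put $Z_j:=M_{i+j\ell}/(\kappa\sqrt\ell)$ for $j\le J:=\lceil3n/\ell\rceil$. The time $j$ is elliptic when $\bar\om_{i+j\ell}\in H_\ell$. For large $n$ we may take $R=C\sqrt{n/\ell}$.

Let $D_j$ be the union of the cells which meet $\{y:\Theta(i+j\ell,\kappa\sqrt\ell\,y)>K\}$. By \eqref{lip}, the disjoint sets $[i+j\ell,i+j\ell+\ell)\times\kappa\sqrt\ell D_j$ lie in $\{\Theta>K/2\}$. So \eqref{level} gives $N\le CK^{-2d-2}(n/\ell)^{1+d/2}$. Theorem~\ref{max} now yields $\sum_{j<J}E_\om I_{i+j\ell}\le CK^{-2}n/\ell$. Summing over $i$,
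\[
\sum_{k<3n}E_\om I_k\le CK^{-2}n .
\]
Insert this and \eqref{start} into \eqref{summed}, and apply Theorem~\ref{erg}(i) to $\beta$. The upper limit in $n$ in the proposition is at most
\[
C\big(K^{-1}+K\,\E_\Q\beta+b^3\alpha^{1/4}+\sqrt\alpha\big).
\]
Let $\alpha\to0$, $b\to\infty$, $\ell\to\infty$ and $K\to\infty$, in this order.
\end{proof}

\begin{rmk}
Comparison with the heat equation through $L^q$ estimates goes back to Stroock and Varadhan \cite{SV}. Touching by paraboloids, as in Step 2, is familiar from Caffarelli's $W^{2,p}$ theory \cite{Ca}.
\end{rmk}

\noindent{\it Proof of Theorem~\ref{main}.}

\medskip\noindent{\it Step 1.} We prove the almost sure convergence in (i). Since $\Delta_k=2\|(\mu_k-\nu_k)_+\|+\|\nu_k\|-1$, Theorem~\ref{erg}(iii) reduces it to
\begin{equation}\label{goal}
\frac1n\sum_{k=1}^n\|(\mu_k-\nu_k)_+\|\to0 .
\end{equation}
Fix $\delta,\eps\in(0,1)$ and $L\ge1$. Constants in this step may depend on $d,A,\delta,L$, but not on $\eps$. Put
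\[
D:=\{(k,x):\delta n\le k\le n,\ |x|\le L\sqrt n,\ |\chi(k,x)|\le\eps\sqrt n\},\qquad S:=\{\zeta\in D:\mu(\zeta)>\nu(\zeta)\}.
\]
For large $n$ we have $\rho(D)\le Cn^{1+d/2}$. By Lemma~\ref{macro} and \eqref{tight}, the sites outside $D$ with time at most $n$ have $\mu$-mass at most $(\delta+4L^{-2}\tr A+o(1))n$. So \eqref{goal} follows, on letting $\eps\to0$ and then $\delta\to0$ and $L\to\infty$, once we show that
\begin{equation}\label{goal2}
\mu(S)\le\nu(S)+C\eps n\qquad\text{for large }n .
\end{equation}

Let $r$ be a large integer. Write $\zeta'\rightsquigarrow\zeta$ if
\[
\zeta-\zeta'\in Q_r,\qquad|\chi(\zeta)-\chi(\zeta')|\le\eps r,\qquad\rho(\zeta'+Q_r)\le(1+\eps)|Q_r| .
\]
Put $\gamma(\zeta):=|Q_r|^{-1}\sum_{\zeta'\rightsquigarrow\zeta}\rho(\zeta')$. By the cocycle property, this is a function of $\theta_\zeta\om$. By stationarity, the nonnegative variable $|Q_r|^{-1}\rho(-Q_r)-\gamma(0)$ has $\P$-mean
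\[
\E_\Q\big[|Q_r|^{-1}\#\{\eta\in Q_r:0\not\rightsquigarrow\eta\}\big].
\]
This tends to $0$ as $r\to\infty$, by \eqref{sub} and the ergodic theorem. Thus $\gamma\to1$ in probability, and $\Q(\gamma<1-\eps)<\eps$ for large $r$.

By Theorem~\ref{erg}(i) and Lemma~\ref{micro}, for large $n$ all sites $\zeta\in S$ outside a set of $\mu$-mass $2\eps n$ satisfy $\gamma(\zeta)\ge1-\eps$ and $u\ge(1-\eps)u(\zeta)$ on $\zeta-Q_r$. With $\bar F(\zeta'):=|Q_r|^{-1}\sum_{\zeta\in S:\,\zeta'\rightsquigarrow\zeta}\rho(\zeta)$, we obtain
\begin{equation}\label{lower}
\sum_{\zeta'}\mu(\zeta')\bar F(\zeta')=\sum_{\zeta\in S}\frac{\rho(\zeta)}{|Q_r|}\sum_{\zeta'\rightsquigarrow\zeta}\rho(\zeta')u(\zeta')\ge(1-\eps)^2\big(\mu(S)-2\eps n\big).
\end{equation}

We now dominate $\bar F$ by a function of the harmonic coordinates. Let $\tilde Q:=[0,r^2]\times[-(1+\eps)r,(1+\eps)r]^d$ and $\varphi:=|Q_r|^{-1}\exp(-\mathrm{dist}(\cdot,\tilde Q)/\sqrt r)$. For large $r$ we have $\int\varphi\le1+C\eps$. Define
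\[
F(t,y):=\sum_{(k,x)\in S}\rho(k,x)\,\varphi\big(k-t,\Phi(k,x)-y\big),\qquad f:=\big(\min(F,1+\eps)-\eps\big)_+ .
\]
If $S$ is nonempty, $\log F$ is $r^{-1/2}$-Lipschitz. Since $\varphi$ decays exponentially, $f\in\mathcal C_n(2r^{-1/2},C)$ for large $n$.

Let $\zeta'=(k',x')$. The first two conditions in the definition of $\rightsquigarrow$ give $\bar F(\zeta')\le F(k',\Phi(\zeta'))$, and the third gives $\bar F\le1+\eps$. Hence $\bar F(\zeta')\le f(k',\Phi(\zeta'))+\eps$. Also $\bar F(\zeta')=0$ for $k'>n$. Fix $r$ large. Proposition~\ref{meso} shows that, for large $n$,
\begin{equation}\label{upper}
\sum_{\zeta'}\mu(\zeta')\bar F(\zeta')\le E_\om\sum_kf(k,M_k)+2\eps n\le\int_0^\infty\!\!\int F(t,y)g_t(y)\,dy\,dt+3\eps n .
\end{equation}
Consider the term $(k,x)\in S$ of the last integral. On the region $|k-t|+|\Phi(k,x)-y|\le\eps\sqrt n$ we have $t\ge\delta n/2$ and $|y-x|\le2\eps\sqrt n$, so $g_t(y)\le g_k(x)+C\eps n^{-d/2}$. Over the complement, the integral of $\varphi\,g_t$ decays faster than any power of $n$. This term is therefore at most $\nu(k,x)+C\eps n^{-d/2}\rho(k,x)$, and the whole integral is at most $\nu(S)+C\eps n$. Together with \eqref{lower} and \eqref{upper}, this proves \eqref{goal2}.

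\medskip\noindent{\it Step 2.} We pass from time averages to a single time. From here on, constants do not depend on $\delta,\eps,L$. Let $\delta<1/2$ and $(1-\delta)n\le k\le n$. Restrict $\mu_k\wedge\nu_k$ to $\{|x|\le L\sqrt n\}$, move it to time $n$ with the transition probabilities of the walk, and discard the paths with $|X_n-X_k|>\eps\sqrt n$. The resulting measure is at most $\mu_n$. By \eqref{inv} it is also at most $\vartheta\nu_n$, where $\vartheta$ is the supremum of $g_k(x)/g_n(y)$ over the $n,k,x,y$ concerned. For fixed $L$, $\vartheta\to1$ as $\delta,\eps\to0$.

Taking total masses and averaging over $k\in[(1-\delta)n,n]$, we get
\begin{equation}\label{transport}
\vartheta\|\mu_n\wedge\nu_n\|\ge\avg_k\Big(\|\mu_k\wedge\nu_k\|-P_\om(|X_k|>L\sqrt n)\Big)-CT_n,
\end{equation}
where
\[
T_n:=n^{-d/2}\avg_k\sum_{|x|\le L\sqrt n}\rho(k,x)\,P_{\theta_{k,x}\om}\big(|X_{n-k}|>\eps\sqrt n\big).
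\]
The average in \eqref{transport} is bounded. By Step 1 and \eqref{tight}, its lower limit is a.s.\ at least $1-C/L^2$. Put $\Psi_n(\om):=\avg_{0\le m\le\delta n}P_\om(|X_m|>\eps\sqrt n)$. By \eqref{tight}, $\limsup_n\Psi_n\le C\delta/\eps^2$ a.s. We will use the identity
\begin{equation}\label{identity}
\Delta_n=1+\|\nu_n\|-2\|\mu_n\wedge\nu_n\| .
\end{equation}

By stationarity, $\E T_n\le CL^d\,\E_\Q\Psi_n$, so $\limsup_n\E T_n\le CL^d\delta/\eps^2$. Take expectations in \eqref{transport}, and let $n\to\infty$, $\delta\to0$, $\eps\to0$ and $L\to\infty$ in this order. This gives $\E\|\mu_n\wedge\nu_n\|\to1$. Since $\E\|\nu_n\|=\sum_xg_n(x)\to1$, part (i) is proved.

\medskip\noindent{\it Step 3.} By \eqref{transport} and \eqref{identity}, part (ii) follows if a.s.\ $\limsup_nT_n\le CL^d\delta/\eps^2$ and $\limsup_n\|\nu_n\|\le1$.

In the static case, $T_n=n^{-d/2}\sum_{|x|\le L\sqrt n}(\rho\Psi_n)(\theta_{0,x}\om)$. The bound on $T_n$ follows by applying the spatial ergodic theorem to $\rho\sup_{n\ge n_0}\Psi_n$ and letting $n_0\to\infty$. The same theorem gives $\|\nu_n\|\to1$.

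Now let $\chi=0$ with bounded jumps. Each probability in $T_n$ is at most $C\delta/\eps^2$, so the bound on $T_n$ follows from Theorem~\ref{erg}(iii). Let $n\le k\le(1+\delta)n$. For the walk started at $(n,x)$, the martingale property gives $E\log g_k(X_k)\ge\log g_n(x)-C\delta$. By \eqref{inv} and Jensen's inequality, $\|\nu_k\|\ge e^{-C\delta}\|\nu_n\|$. Averaging over $k$ and using Theorem~\ref{erg}(iii), we get $\limsup_n\|\nu_n\|\le e^{C\delta}$ for every $\delta>0$. \qed

\section{Proof of the maximum principle (Theorem~\ref{max})}\label{proof-max}

We may assume $N\ge1$. Put $H:=(NR^d)^{1/(d+1)}\ge1$.

\medskip\noindent{\it Step 1.} We construct concave functions which decrease in time. Let $\mathcal A_J$ be the family of affine functions $y\mapsto q\cdot y+h$ with $q\in\Z^d$, $|q|_\infty\le H/R$ and $h\in\{0,\dots,\lceil H\rceil\}$. It has more than $(H/R)^dH=N$ members. For a cell with center $z$, let $B_z$ be the closed ball of radius $\sqrt d$ around $z$. Call the cell \emph{flat} for a family if one member is strictly smaller than all the others throughout $B_z$.

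We obtain $\mathcal A_j$ from $\mathcal A_{j+1}$ as follows. Initially no cell of $D_j$ is marked. As long as some unmarked cell of $D_j$ is flat for the current family, delete the member which is smallest on its ball, and mark the cell. At most $N$ members are deleted in total, so every $\mathcal A_j$ is nonempty. The functions $W_j:=\min\mathcal A_j$ are concave, and
\begin{equation}\label{W}
W_j\ge W_{j+1},\qquad W_0(0)\le2H,\qquad W_J(y)\ge-\sqrt d\,(H/R)|y| .
\end{equation}
In particular $W_j(Z_j)$ is a supermartingale.

\medskip\noindent{\it Step 2.} We show that if $j$ is elliptic and $y:=Z_j$ lies in a cell of $D_j$ with center $z$, then
\begin{equation}\label{drop}
W_j(Z_j)-E[W_{j+1}(Z_{j+1})\mid\mathcal G_j]\ge\tfrac12 .
\end{equation}

Suppose first that the cell is flat for $\mathcal A_j$, with smallest member $\psi'$. Then the cell was marked, and the member $\psi\in\mathcal A_{j+1}$ deleted at that moment satisfies $\psi<\psi'$ on $B_z$. The affine function $\psi'-\psi$ is a positive integer at $z$ and is positive at $2y-z\in B_z$. So it is at least $\frac12$ at $y$. Thus $W_j(y)-W_{j+1}(y)\ge\frac12$, and \eqref{drop} follows from the concavity of $W_{j+1}$.

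Suppose now that the cell is not flat for $\mathcal A_j$. Let $\psi\in\mathcal A_j$ attain the minimum at $y$. Some other $\psi'\in\mathcal A_j$ satisfies $\psi'\le\psi$ at a point of $B_z$. Their slopes $q,q'$ differ, since otherwise $\psi'<\psi$ everywhere. Moreover $\psi'(y)-\psi(y)\le2\sqrt d\,|q-q'|$. With $\xi:=Z_{j+1}-Z_j$, we get
\[
W_{j+1}(y+\xi)\le\min(\psi,\psi')(y+\xi)\le W_j(y)+q\cdot\xi-\big((q-q')\cdot\xi\big)_++2\sqrt d\,|q-q'| .
\]
By ellipticity, the conditional mean of the right side is at most $W_j(y)-\sqrt d\,|q-q'|\le W_j(y)-1$. This proves \eqref{drop}.

\medskip\noindent{\it Step 3.} Sum over $j$. By \eqref{drop}, \eqref{W} and Jensen's inequality, the expectation in the theorem is at most
\[
2\,E\big[W_0(Z_0)-W_J(Z_J)\big]\le2\big(2H+\sqrt d\,H\big).
\]
This is the required bound. \qed

\section{Proof of the continuous time LLT (Theorem~\ref{cont})}\label{proof-cont}

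We verify (H1)--(H3) for the static environment $p(\om,z):=p_1^\om(0,z)$, with $\theta_{k,x}=\tau_x$ and $\rho=\pi$.

\medskip\noindent{\it Step 1.} Let $p_t$ and $p_t^*$ be the minimal transition functions for the rates $c/\pi$ and $c^*/\pi$. The two chains have the same holding rates, so reversing paths gives
\begin{equation}\label{dual}
\pi(\tau_x\om)\,p_t(x,y)=\pi(\tau_y\om)\,p^*_t(y,x).
\end{equation}
By \eqref{dual} and stationarity, the $\Q$-average of the expected number of jumps up to time $t$ is
\[
\int_0^t\E\Big[\sum_zc(z)\sum_xp^*_{t'}(0,x)\Big]dt'\le t\,\E\sum_zc(z)<\infty .
\]
So the walk does not explode, and by symmetry neither does the reversed walk. Summing \eqref{dual} over $x$ shows that $\Q$ is invariant at all times, which gives (H1). Condition (H2) holds because $p_1(x,x)>0$ and each nearest-neighbor edge has a positive rate in at least one direction.\medskip\noindent{\it Step 2.} We construct the corrector by the usual energy method, cf.\ \cite{Ko,T18}. Put $\mathcal Lf:=\sum_zc(z)\nabla_zf$ and $V:=\sum_zc(z)z$. If $F\ge0$ and $F(\om,z)=F(\tau_z\om,-z)$, then $\E\sum_zcF=\E\sum_zsF$. For bounded $f$, double stochasticity gives $\E\mathcal L(f^2)=0$, and hence $-\E[f\mathcal Lf]=\mathcal E(f)$.

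Let $\mathcal V_N$ be the span of the indicators of the first $N$ sets of a countable generating algebra. By coercivity there is $\phi_N\in\mathcal V_N^d$ with
\begin{equation}\label{gal}
\E\big[f\,(\phi_N/N-\mathcal L\phi_N-V)\big]=0\qquad\text{for all }f\in\mathcal V_N .
\end{equation}
Testing with $\phi_N$ and using \eqref{H-1} gives $\E|\phi_N|^2/N+\mathcal E(\phi_N)\le C$. So $\phi_N/N\to0$ in $L^2$. By Mazur's lemma, there are convex combinations $\tilde\phi_N$ of $\{\phi_{N'}:N'\ge N\}$ which form a Cauchy sequence for $\mathcal E$.

Since $\E[1/s(e_i)]<\infty$, the gradients $\nabla_{e_i}\tilde\phi_N$ converge in $L^1(\P)$. Hence $\chi(\cdot,x):=\lim_N\nabla_x\tilde\phi_N$ exists in $L^1(\P)$ for every $x$. It is a cocycle of mean zero, and $\E\sum_zs(z)|\chi(z)-\nabla_z\tilde\phi_N|^2\to0$. As $c\le2s$, we have $\mathcal L\tilde\phi_N\to\sum_zc(z)\chi(z)$ in $L^1(\P)$. So \eqref{gal} gives $\sum_zc(z)(z+\chi(z))=0$ a.s.

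It follows that $X_t+\chi(\om,X_t)$ is a square integrable martingale. Its covariance at time $1$, averaged under $\Q$, is
\[
A=\E\sum_zs(z)\,(z+\chi(z))(z+\chi(z))^T .
\]
For $y\in\R^d$ we have $y_i^2=\big(\E[y\cdot(e_i+\chi(e_i))]\big)^2\le\E[1/s(e_i)]\,y^TAy$. So $A$ is positive definite.

\medskip\noindent{\it Step 3.} We check \eqref{sub} for $\chi(\om,k,x):=\chi(\om,x)$. Let $\langle\cdot\rangle_R$ denote the average over $\{-R,\dots,R\}^d$. Apply the $\ell^1$ Poincar\'e inequality to $x\mapsto\chi(\om,x)-\tilde\phi_N(\tau_x\om)$. Since $\tilde\phi_N$ is bounded, the ergodic theorem gives
\[
\limsup_{R\to\infty}R^{-1}\big\langle|\chi-\langle\chi\rangle_R|\big\rangle_R\le C\sum_i\E|\chi(e_i)-\nabla_{e_i}\tilde\phi_N|\qquad\text{a.s.}
\]
Letting $N\to\infty$, we see that the left side is zero. Then $\langle\chi\rangle_R-\langle\chi\rangle_{\lfloor R/2\rfloor}=o(R)$, and summing over dyadic scales gives $\langle\chi\rangle_R=o(R)$. So $\langle|\chi|\rangle_R=o(R)$, which implies \eqref{sub}.

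\medskip\noindent{\it Step 4.} Theorem~\ref{main}(ii) now gives \eqref{llt} along integer times. Define $\mu_t$ and $\nu_t$ for real $t$ in the obvious way, and let $t\in[n,n+1]$. The argument leading to \eqref{transport}, applied from time $n$ to time $t$, gives
\[
\vartheta\|\mu_t\wedge\nu_t\|\ge\sum_{|x|\le L\sqrt n}(\mu_n\wedge\nu_n)(x)-Cn^{-d/2}\sum_{|x|\le L\sqrt n}\pi(\tau_x\om)\,P_{\tau_x\om}\Big(\sup_{t'\le1}|X_{t'}|>\eps\sqrt n\Big).
\]
The first term tends to $\int_{|y|\le L}g_1$. The second tends to $0$ by the ergodic theorem, because the probability in it decreases a.s.\ to $0$. Let $\eps\to0$ and then $L\to\infty$. This shows that $\|\mu_t\wedge\nu_t\|\to1$. Since $\|\nu_t\|\to1$, the theorem follows. \qed

\section{Proofs of the corollaries}\label{proof-cor}

\begin{proof}[Proof of Corollary~\ref{rcm}]
Since $s(\om,z)=s(\tau_z\om,-z)$, every bounded $f$ satisfies
\begin{equation}\label{sym}
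\Big|\E\Big[f\sum_zs(z)z\Big]\Big|=\frac12\Big|\E\sum_zs(z)\,z\,\nabla_zf\Big|\le C\,\mathcal E(f)^{1/2}.
\end{equation}
For conductances $c=s$, so \eqref{H-1} holds and Theorem~\ref{cont} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{point}]
By \eqref{sym}, the rates $c^*=2s-c$ also satisfy the hypotheses of Theorem~\ref{cont}. Let $\Delta_t$ and $\Delta_t^*$ be the sums in \eqref{llt} for the two walks. They are bounded for $t\ge1$, so they tend to $0$ in mean as well. Since $\E p_t^*(0,x)=\E p_t(0,-x)$, the two covariance matrices coincide.

For the walk killed outside a finite box, both the semigroup and its adjoint are sub-Markovian, and the Dirichlet form dominates a fixed multiple of that of simple random walk. Nash's argument \cite{Na} therefore gives $p_t(x,y)\le Ct^{-d/2}$, first for the killed walk and then by monotone convergence. From $p_{2t}(0,x)=\sum_yp_t(0,y)p_t^*(x,y)$ we obtain
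\[
\Big|p_{2t}(0,x)-\sum_yg_t(y)g_t(y-x)\Big|\le Ct^{-d/2}\big(\Delta_t(\om)+\Delta_t^*(\tau_x\om)\big).
\]
The sum on the left is $g_{2t}(x)+o(t^{-d/2})$ uniformly in $x$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bal}]
The vectors $(1,z)$ with $z\in U$ generate $\Z^{1+d}$, so (H2) holds. Given (H1), condition (H3) holds with $\chi=0$. It remains to prove (H1). This is done in \cite{DGR} for environments indexed by nonnegative times. Our density may also depend on the past, so we give the argument.

Let $T$ be the exit time from the ball of radius $R$, and let $B\subset\Omega$ be measurable. The maximum principle \cite[Theorem~2.2]{DGR}, applied to the expected occupation time, states that
\[
E_\om\sum_{k<n\wedge T}1_B(\bar\om_k)\le C(U,d)\,R^{d/(d+1)}\Big(\sum_{0\le k<n,\ |x|\le R}(1_B/\lambda)(\theta_{k,x}\om)\Big)^{1/(d+1)} .
\]
Take $R=L\sqrt n$. By the inequalities of Doob and Jensen,
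\[
\frac1n\sum_{k<n}\E P_\om(\bar\om_k\in B)\le CL^{-2}+CL^{2d/(d+1)}\,\E[1_B/\lambda]^{1/(d+1)} .
\]
So the measures on the left have uniformly integrable densities with respect to $\P$. Any weak $L^1$ limit point $\rho$ is an invariant density. By \eqref{inv}, each $\theta_{1,z}$ with $z\in U$ maps $\{\rho>0\}$ into itself. These maps preserve $\P$ and generate the whole group, so $\rho>0$ a.s.\ by ergodicity. Now apply Theorem~\ref{main}(ii).
\end{proof}

\section{An example with exceptional times}\label{example}

We show that (H1)--(H3) alone do not imply $\Delta_n\to0$ a.s. Let $\om=(h_k)_{k\in\Z}$ be i.i.d.\ integers with $\E h_0^2=\infty$, and let $\theta_{k,x}$ shift the sequence by $k$. Let $q$ be the uniform distribution on $\{z\in\Z^d:|z|\le1\}$, and put
\[
p(\om,z):=q\big(z-(h_1-h_0)e_1\big).
\]
Then $X_n=Y_n+(h_n-h_0)e_1$, where $Y$ is the random walk with step distribution $q$. The three hypotheses hold with $\rho=1$ and $\chi(\om,k,x)=(h_0-h_k)e_1$; in particular, \eqref{sub} follows from the law of large numbers. By the Borel--Cantelli lemma, however, $\limsup_n|h_n|/\sqrt n=\infty$ a.s. Hence $\limsup_n\Delta_n=2$ a.s.

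\end{document}
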